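\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{{\rm t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\normal}{{\rm N}}
\newcommand{\weakconv}{\rightsquigarrow}
\newcommand{\rn}{\sqrt{n}}

\begin{document}

\title{\sc\Large When is the semiparametric information bound attained?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The semiparametric information bound is computed from parametric submodels, and in some models no estimator reaches it. We give a criterion, in terms of the model alone, for when it can be reached. Take two priors concentrated near the true law, under which the parameter of interest has two values of order $n^{-1/2}$ apart, and form the corresponding mixtures of $n$-fold products. We call the true law stable if, in the limit, no such pair has a larger Hellinger affinity than the matching pair in the least favourable submodel. We construct one estimator, defined in every dominated model, that is best regular at every identified stable point. Conversely, stability is necessary for locally uniform efficiency, and in compact models our estimator is efficient wherever any given estimator is, apart from a meagre set. No entropy condition, nuisance rate or smoothness of the efficient score is used. In models that are convex in the nuisance parameter, stability is equivalent to lower semicontinuity of the efficient information. For semiparametric mixtures with an arbitrary smooth kernel on a compact latent space, we also determine the exact local asymptotic minimax risk, including at discontinuities of the information. One estimator attains this risk, even when the latent variables are fixed incidental parameters as in the problem of Neyman and Scott.

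\bigskip\noindent\textit{MSC2020 subject classifications}: Primary 62G20, 62G05; secondary 62C20, 62F12.
\end{abstract}

\section{Introduction}\label{sec:intro}
Estimation in a semiparametric model is at least as hard as in each of its parametric submodels, and \citet{stein56} suggested that it is often no harder than in the worst of them. The first half of this statement became a general theorem \citep{bhhw83,bkrw98}. The second half can fail badly. \citet{ritov90} showed that in the partially linear model the information may be positive although no estimator converges at any polynomial rate. This paper asks what separates the models in which the bound is attained from those in which it is not.

The closest general answer we know of is that of \citet{klaassen87}; see also \citet{bickel82} and \citet{schick86}. Given a $\rn$-consistent preliminary estimator, an efficient estimator exists precisely when the efficient influence function can be estimated consistently and with bias $o(n^{-1/2})$. This exchanges one existence problem for two others. Likelihood methods give sufficient conditions \citep{shen97,murphy00}. Our starting point is the work of \citet{lee25}, who analyse the maximum likelihood estimator under growing parametric models and return to the semiparametric law by contiguity. They require the parametric efficient scores to converge and the estimator to have a linear expansion along the sieve, and both properties must be checked model by model.

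We also do the analysis under nearby laws and return by contiguity, but we replace the likelihood by statistics derived from testing one mixture against another. Mixtures are the usual means of proving that efficient estimation is impossible. Our main result is that they are the only obstruction. If mixing over the nuisance parameter brings two values of the parameter of interest no closer, in Hellinger affinity, than they are in the least favourable submodel, then the bound is attained (Theorem~\ref{thm:main}). This condition is necessary for locally uniform efficiency (Theorem~\ref{thm:converse}), and it is necessary for pointwise efficiency outside a meagre set (Theorem~\ref{thm:generic}). In convex models it reduces to lower semicontinuity of the efficient information (Theorem~\ref{thm:convex}). In semiparametric mixtures we go further, and show that the upper envelope of Stein's bound is the exact local minimax risk, with random or with fixed nuisance parameters (Theorem~\ref{thm:ns}).

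Several of our tools are classical. Tests between convex hulls, and estimators built from them, are due to \citet{lecam73,lecam86} and \citet{birge83,birge06}. \citet{donoho91} used them to identify minimax rates for functionals. \citet{juditsky09} and \citet{polyanskiy19} used convex duality to determine the minimax risk for linear functionals in convex models up to a constant factor, the latter also with fixed latent variables. \citet{ignatiadis22} combine such duality with a preliminary localisation. The last step of our estimator is the quadratic fit of \citet{lecam60}. What we add is the observation that, when the affinity has the parametric value, the test statistic is forced to equal half the log-likelihood ratio of the unknown least favourable submodel. It is this that gives efficiency, where the earlier arguments lose a constant.

Section~\ref{sec:setup} recalls the parametric facts behind this observation, and Section~\ref{sec:assumps} states our assumptions and defines stability. The general results are in Section~\ref{sec:eff}. Section~\ref{sec:convex} treats convex models, and Section~\ref{sec:appl} treats mixtures and incidental parameters. Section~\ref{sec:concl} concludes, and the remaining proofs are in two appendices.

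\section{General setup and parametric theory}\label{sec:setup}
The observations $X_1,\ldots,X_n$ are i.i.d.\ from a member of a family $\mc P$ of laws on a countably generated measurable space, dominated by a $\sigma$-finite measure $\mu$. We wish to estimate $\theta\colon\mc P\to\R^d$. Typically $\mc P=\{P_{\theta,\eta}\}$, and if two parameter values give the same law we count them as different points of $\mc P$. Densities are denoted by lower case letters, $Pf=\int f\,\dd P$, $\|\cdot\|$ is the norm of $L_2(\mu)$, and $|\cdot|$ is the Euclidean norm. The Hellinger distance and affinity are
\[
H(P,Q)=\|\sqrt p-\sqrt q\|,\qquad \alpha(P,Q)=\int\sqrt{pq}\,\dd\mu=1-\half H^2(P,Q).
\]

As usual, we attach to each $P$ a collection of submodels that are differentiable in quadratic mean (DQM), along which $\theta$ is differentiable, and whose scores form a linear space. Let $\tilde\ell=\tilde\ell_P$ be the efficient score and $J=J_P=P\tilde\ell\tilde\ell^\tr$ the efficient information, so that
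\begin{equation}\label{eq:stein}
h^\tr Jh=\inf\{Ps^2\colon s\text{ is the score of a submodel along which $\theta$ has derivative }h\}.
\end{equation}
When $J$ is nonsingular, an estimator $\widehat\theta_n$ is best regular at $P$ if and only if
\begin{equation}\label{eq:linear}
\rn\,(\widehat\theta_n-\theta(P))=\frac1{\rn}\sum_{i=1}^nJ^{-1}\tilde\ell(X_i)+o_{P^n}(1)
\end{equation}
\citep[Lemmas~25.23 and 25.25]{vdv98}.

A least favourable path through $P$ is a map $u\mapsto Q_u\in\mc P$, defined for small $u\in\R^d$, with
\begin{equation}\label{eq:path}
\theta(Q_u)=\theta(P)+u,\qquad \|\sqrt{q_u}-\sqrt p-\half u^\tr\tilde\ell\sqrt p\|=o(|u|).
\end{equation}
Write $\Delta_n=n^{-1/2}\sum_{i}\tilde\ell(X_i)$ and $Q_{n,h}=Q_{h/\rn}$. For bounded sequences $h=h_n$ and $h'=h_n'$, parametric theory gives
\begin{align}
\log(\dd Q_{n,h}^n/\dd P^n)&=h^\tr\Delta_n-\half h^\tr Jh+o_{P^n}(1),\label{eq:lan}\\
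\alpha(Q_{n,h}^n,Q_{n,h'}^n)&=\exp\{-\tfrac18(h'-h)^\tr J(h'-h)\}+o(1),\label{eq:aff}
\end{align}
and $Q_{n,h}^n$ and $P^n$ are mutually contiguous.

A few of the log-likelihood ratios in \eqref{eq:lan} would suffice to build an efficient estimator. They are not available, because the path depends on the unknown $P$. However, a log-likelihood ratio can be recognised by its exponential moments. Since $2(\cosh x-1)\ge x^2$, any two laws $Q,Q'$ and any statistic $T$ satisfy
\begin{equation}\label{eq:rigid}
\int_{qq'>0}\Big(T-\half\log\frac{q'}{q}\Big)^2\sqrt{qq'}\,\dd\mu\ \le\ Qe^{T}+Q'e^{-T}-2\alpha(Q,Q').
\end{equation}
Suppose that one statistic keeps both exponential moments near the value in \eqref{eq:aff}, for all nearby laws with the two given values of $\theta$. By \eqref{eq:rigid} it then approximates half the log-likelihood ratio of every nearby least favourable path with this information. Whether such a statistic exists is a question about mixtures.

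\section{Assumptions for stability and efficiency}\label{sec:assumps}
\subsection{The true semiparametric model}

\begin{assumption}[DQM]\label{ass:dqm}
Through every point of $\mc P$ there is a path satisfying \eqref{eq:path}.
\end{assumption}

No smoothness is asked of the path away from $u=0$. It therefore suffices that $\tilde\ell$ be an $L_2(P)$-limit of scores of $d$-dimensional submodels parametrised by $\theta$. One then uses the $k$th submodel for $\delta_{k+1}<|u|\le\delta_k$, where $\delta_k$ decreases to zero fast enough.

Fix measurable functions $f_1,f_2,\ldots$ with values in $[0,1]$ whose expectations determine a probability measure. We write $P_n\to P$ if $P_nf_j\to Pf_j$ for every $j$. On a Euclidean sample space this may be taken to be weak convergence. Sets $A_n$ \emph{shrink to} $P$ if they are eventually contained in each neighbourhood of $P$. The next two assumptions concern only the point $P$ under study.

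\begin{assumption}[Nonsingularity]\label{ass:nonsing}
The matrix $J=J_P$ is nonsingular.
\end{assumption}

\begin{assumption}[Identification]\label{ass:ident}
The map $\theta$ is continuous at $P$.
\end{assumption}

In a compact model, Assumption~\ref{ass:ident} follows from identifiability and continuity of the parametrisation.

An estimator $S_n$ is \emph{locally uniformly efficient} at $P$ if $\rn(S_n-\theta(P_n))\weakconv\normal(0,J^{-1})$ under $P_n^n$ whenever $P_n\to P$. We call a sequence $P_n$ \emph{differentiable} at $P$ if $H(P_n,P)\to0$ and, for every bounded sequence $h=h_n$, there are $Q_{n,h}\in\mc P$ such that, for large $n$,
\begin{equation}\label{eq:seq}
\theta(Q_{n,h})=\theta(P_n)+h/\rn,\qquad \|\rn(\sqrt{q_{n,h}}-\sqrt{p_n})-\half h^\tr\tilde\ell\sqrt p\|\to0.
\end{equation}
The constant sequence is differentiable by Assumption~\ref{ass:dqm}. For a general differentiable sequence, truncate $\tilde\ell$ at a slowly increasing level and centre it under $P_n$. This gives $\ell_n$ with $\ell_n\sqrt{p_n}\to\tilde\ell\sqrt p$ in $L_2(\mu)$. With $\Delta_n=n^{-1/2}\sum_i\ell_n(X_i)$, we have $\Delta_n\weakconv\normal(0,J)$, and \eqref{eq:lan}, \eqref{eq:aff} and mutual contiguity hold with $P_n$ in place of $P$. The usual proof \citep[Theorem~7.2]{vdv98} applies, with the Lindeberg theorem for the triangular array.

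\subsection{The mixtures}
For nonempty $A,B\subset\mc P$, let $\alpha_n(A,B)$ be the supremum of $\alpha(M,M')$ over $M$ in the convex hull of $\{Q^n\colon Q\in A\}$ and $M'$ in the convex hull of $\{Q^n\colon Q\in B\}$. Define
\begin{equation}\label{eq:rho}
\rho_P(h)=\sup\ \limsup_{n\to\infty}\alpha_n(A_n,B_n).
\end{equation}
The supremum is over all sets $A_n,B_n$ shrinking to $P$ on which $\theta$ takes constant values $t_n$ and $t_n'$ with $\rn(t_n'-t_n)\to h$. Single points on the least favourable path give $\rho_P(h)\ge\exp(-h^\tr Jh/8)$. We say that $P$ is \emph{stable} if
\begin{equation}\label{eq:stable}
\rho_P(h)=\exp(-\tfrac18h^\tr Jh)\qquad\text{for all }h\in\R^d.
\end{equation}

\begin{remark}
Only finite mixtures enter \eqref{eq:rho}, so stability is a property of growing parametric submodels. It can be checked inside a contiguous sieve. Suppose that, uniformly for $Q$ near $P$, the $n$th member of a sieve contains a law $Q'$ with $\theta(Q')=\theta(Q)$ and $H(Q,Q')=o(n^{-1/2})$. This is a uniform form of the contiguity assumption of \citet{lee25}, with their function $g$ equal to zero. Replacing each $Q$ by $Q'$ moves every mixture by $o(1)$ in total variation, so $\rho_P$ is unchanged if $A_n$ and $B_n$ are confined to the sieve. Convergence of the information matrices of the sieve identifies the right side of \eqref{eq:stable}. Attainability depends on the left side.
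\end{remark}

The link between affinities and statistics is the following known lemma \citep{lecam86,birge83,juditsky09}. A short proof is in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:test}
Let $\mc A$ and $\mc B$ be nonempty convex sets of laws with a common $\sigma$-finite dominating measure, and let $\rho=\sup\{\alpha(M,M')\colon M\in\mc A,\ M'\in\mc B\}$. For each $\eps>0$ there is a bounded measurable $T$ with $Me^T\le\rho+\eps$ and $M'e^{-T}\le\rho+\eps$ for all $M\in\mc A$ and $M'\in\mc B$.
\end{lemma}

In the other direction, the Cauchy--Schwarz inequality gives, for every $T$,
\begin{equation}\label{eq:cs}
\alpha(M,M')^2\le Me^T\cdot M'e^{-T}.
\end{equation}

\section{Asymptotic efficiency}\label{sec:eff}
\subsection{The estimator}\label{sec:est}
We set aside $\lceil\rn\rceil$ observations and write $n$ for the number that remain; this has no effect on first order statements. Let $\bar f_j$ be the average of $f_j$ over the observations set aside, rounded to a multiple of $1/n$. Put
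\[
U=\{Q\in\mc P\colon|Qf_j-\bar f_j|\le n^{-1/8}\text{ for all }j\le\log n\},\qquad U(t)=\{Q\in U\colon\theta(Q)=t\}.
\]
Let $\Gamma$ be the set of $t\in n^{-1/2}\mathbb Z^d$ with $|t|\le n$ and $U(t)\neq\emptyset$. For distinct $t,t'\in\Gamma$, Lemma~\ref{lem:test} provides statistics $T_{t,t'}=-T_{t',t}$ of $X_1,\ldots,X_n$ with
\begin{equation}\label{eq:T}
\sup_{Q\in U(t)}Q^n\exp(T_{t,t'})\le\alpha_n(U(t),U(t'))+e^{-n}.
\end{equation}
The preliminary estimator $\tilde\theta_n$ minimises over $\Gamma$ the function
\begin{equation}\label{eq:R}
R(t)=\max\{|t-t'|\colon t'\in\Gamma,\text{ and }t'=t\text{ or }T_{t,t'}\ge0\}.
\end{equation}
With $e_1,\ldots,e_d$ the unit vectors, let $D(t)$ be the vector with entries $D_i(t)=2T_{t,t+e_i/\rn}$, and define
\begin{equation}\label{eq:est}
\widehat J_{ij}=D_i(\tilde\theta_n)-D_i(\tilde\theta_n+e_j/\rn),\qquad
\widehat\theta_n=\tilde\theta_n+n^{-1/2}\widehat J^{-1}\{D(\tilde\theta_n)+\half\operatorname{diag}\widehat J\}.
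\end{equation}
If some ingredient is undefined, we set $\widehat\theta_n=0$. For each $n$ there are finitely many possible sets $U$ and finitely many statistics, so no question of measurability arises. The construction uses the model, but neither its scores nor its information.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:dqm}--\ref{ass:ident} hold and let $P$ be stable. Then $\widehat\theta_n$ satisfies \eqref{eq:linear}, so it is best regular at $P$, and $\widehat J\to J$ in probability. Moreover, $\rn(\widehat\theta_n-\theta(P_n))\weakconv\normal(0,J^{-1})$ under $P_n^n$ for every sequence $P_n$ that is differentiable at $P$.
\end{theorem}

\begin{proof}
Let $P_n$ be differentiable at $P$. We show that $\rn(\widehat\theta_n-\theta(P_n))=J^{-1}\Delta_n+o_{P_n^n}(1)$; the constant sequence then gives \eqref{eq:linear}. By Chebyshev's inequality, with probability $1-O(n^{-1/4}\log n)$,
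\[
\max_{j\le\log n}|\bar f_j-P_nf_j|\le\half n^{-1/8}.
\]
By independence it suffices to treat an arbitrary deterministic sequence of values $(\bar f_j)$ with this property. Then $U$ shrinks to $P$, and it eventually contains $Q_{n,h}$ for each bounded sequence $h$.

\emph{Step 1: distant values of $\theta$.} There are a neighbourhood $\mc O$ of $P$, an integer $m_0$ and $\kappa<1$ such that
\[
\alpha_m\big(\mc O\cap\{\theta=t\},\,\mc O\cap\{\theta=t'\}\big)\le\kappa\qquad\text{if }m\ge m_0\text{ and }1\le\sqrt m\,|t-t'|\le2.
\]
If not, there would be sets shrinking to $P$, along a subsequence of sample sizes, with $\alpha_m\to1$ and $\sqrt m(t'-t)\to h\ne0$. Filling in the other sample sizes from the least favourable path would give $\rho_P(h)=1$, contrary to \eqref{eq:stable} and Assumption~\ref{ass:nonsing}.

For large $n$ we have $U\subset\mc O$, and $\theta(U)$ has diameter at most $m_0^{-1/2}$ by Assumption~\ref{ass:ident}. Given distinct $t,t'\in\Gamma$, put $m=\lceil|t-t'|^{-2}\rceil$. Then $m_0\le m\le n$ and $1\le m|t-t'|^2\le2$. Lemma~\ref{lem:test} gives a statistic of $m$ observations whose two exponential moments are at most $(1+\kappa)/2$. Add up this statistic over $\lfloor n/m\rfloor\ge n|t-t'|^2/4$ disjoint blocks, and apply \eqref{eq:cs}. For a constant $c_0>0$ we obtain
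\begin{equation}\label{eq:far}
\alpha_n(U(t),U(t'))\le\exp(-c_0n|t-t'|^2).
\end{equation}

\emph{Step 2: the preliminary estimator.} Let $t_0$ be a point of $n^{-1/2}\mathbb Z^d$ nearest to $\theta(P_n)$, and let $h=\rn(t_0-\theta(P_n))$. Then $Q_{n,h}\in U(t_0)$. By antisymmetry of $T$, $|t-t_0|\le\max\{R(t),R(t_0)\}$ for all $t\in\Gamma$, and hence $|\tilde\theta_n-t_0|\le R(t_0)$. Markov's inequality, \eqref{eq:T} and \eqref{eq:far} give
\[
Q_{n,h}^n\big(\rn R(t_0)\ge M\big)\le\sum_{i\in\mathbb Z^d,\,|i|\ge M}e^{-c_0|i|^2}+e^{-n}\#\Gamma .
\]
As $\#\Gamma$ is polynomial in $n$, $\rn(\tilde\theta_n-\theta(P_n))$ is tight under $Q_{n,h}^n$. By contiguity it is tight under $P_n^n$.

\emph{Step 3: neighbouring values of $\theta$.} Let $t=t_n$ be any deterministic sequence of grid points for which $h=\rn(t-\theta(P_n))$ is bounded. Put $t'=t+e_i/\rn$, $Q=Q_{n,h}^n$ and $Q'=Q_{n,h+e_i}^n$. By \eqref{eq:T} and stability, each of $Q\exp(T_{t,t'})$ and $Q'\exp(-T_{t,t'})$ is at most $e^{-J_{ii}/8}+o(1)$. By \eqref{eq:aff}, $\alpha(Q,Q')\to e^{-J_{ii}/8}$. The right side of \eqref{eq:rigid} therefore tends to zero. With $\Lambda=\log(\dd Q'/\dd Q)$, this says that
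\[
Q\big\{e^{\Lambda/2}(T_{t,t'}-\half\Lambda)^2;\ \Lambda>-\infty\big\}\to0 .
\]
Since $\Lambda$ is tight under $Q$, it follows that $2T_{t,t'}=\Lambda+o_Q(1)$. Contiguity and \eqref{eq:lan} now yield
\begin{equation}\label{eq:D}
D_i(t)=e_i^\tr(\Delta_n-Jh)-\half J_{ii}+o_{P_n^n}(1).
\end{equation}

\emph{Step 4: the correction.} A ball of radius $M/\rn$ contains a bounded number of grid points. By Step~2, \eqref{eq:D} therefore also holds at the random points $\tilde\theta_n$ and $\tilde\theta_n+e_j/\rn$. Subtraction gives $\widehat J=J+o_{P_n^n}(1)$. With $\tilde h=\rn(\tilde\theta_n-\theta(P_n))$, we conclude that
\[
\rn(\widehat\theta_n-\theta(P_n))=\tilde h+J^{-1}(\Delta_n-J\tilde h)+o_{P_n^n}(1)=J^{-1}\Delta_n+o_{P_n^n}(1).\qedhere
\]
\end{proof}

\subsection{Necessity of stability}

\begin{theorem}\label{thm:converse}
Let Assumptions~\ref{ass:dqm}--\ref{ass:ident} hold. If some estimator is locally uniformly efficient at $P$, then $P$ is stable. Consequently, if every sequence converging to $P$ is differentiable at $P$, the following are equivalent: {\rm(i)} $P$ is stable; {\rm(ii)} $\widehat\theta_n$ is locally uniformly efficient at $P$; {\rm(iii)} some estimator is locally uniformly efficient at $P$.
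\end{theorem}

\begin{proof}
Let $S_n$ be locally uniformly efficient. Take $A_n,B_n$ as in \eqref{eq:rho}, and any mixtures $M_n,M_n'$ in the two convex hulls. The convergence in law of $S_n$ is uniform over $A_n\cup B_n$. Thus $Y_n=\rn(S_n-t_n)$ converges to $\normal(0,J^{-1})$ under $M_n$ and to $\normal(h,J^{-1})$ under $M_n'$. Apply \eqref{eq:cs} to $\half h^\tr JY_n-\tfrac14h^\tr Jh$, truncated to $[-L,L]$. If we let $n\to\infty$ and then $L\to\infty$, both exponential moments tend to $\exp(-h^\tr Jh/8)$. This proves \eqref{eq:stable}, and the equivalence follows from Theorem~\ref{thm:main}.
\end{proof}

Pointwise efficiency cannot force stability at every point, since an estimator can always be modified so as to be efficient at one given law. The next theorem shows that such exceptions are topologically negligible. It requires the topology of $\mc P$ to be that of total variation. This is so whenever the densities form a relatively compact subset of $L_1(\mu)$. Examples are the partially linear and Cox models with fixed covariate and censoring laws, bounded $\theta$, and $\eta$ in a bounded equicontinuous class.

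\begin{theorem}\label{thm:generic}
Let Assumption~\ref{ass:dqm} hold, let $\theta$ be continuous on $\mc P$, and let convergence in $\mc P$ imply convergence in total variation. For an arbitrary estimator $S_n$, let $\mc E$ be the set of $P$ at which $J_P$ is nonsingular and $\rn(S_n-\theta(P))\weakconv\normal(0,J_P^{-1})$ under $P^n$. Then all points of $\mc E$ outside a meagre subset of $\mc P$ are stable, and $\widehat\theta_n$ is best regular at each of them.

In particular, suppose that $\mc P$ is a Baire space and $J_P$ is nonsingular throughout. Then an estimator that is best regular on a residual set exists if and only if the stable points form a residual set.
\end{theorem}

\begin{proof}
We use Osgood's category argument. Let $L_n(P)$ be the law of $\rn(S_n-\theta(P))$ under $P^n$, and let $d_{\rm BL}$ be the bounded Lipschitz metric. Each $L_n$ is continuous in $P$, so the sets
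\[
F_{j,m}=\{P\colon d_{\rm BL}(L_n(P),L_m(P))\le1/j\text{ for all }n\ge m\}
\]
are closed. The union of their boundaries is therefore meagre. Let $P\in\mc E$ lie outside this union. For each $j$ there is an $m$ with $P\in F_{j,m}$, and $P$ is then an interior point of $F_{j,m}$. If $P_n\to P$, we get $\limsup_nd_{\rm BL}(L_n(P_n),L_m(P))\le1/j$, while $d_{\rm BL}(L_m(P),\normal(0,J_P^{-1}))\le1/j$. Hence $S_n$ is locally uniformly efficient at $P$. Now apply Theorems~\ref{thm:converse} and~\ref{thm:main}.
\end{proof}

\section{Convex models}\label{sec:convex}
When the laws with a given value of $\theta$ form a convex set, stability can be decided from one observation. \citet{bickel82} recognised that convexity takes care of the bias of an estimated score. We shall see that the preliminary estimator and the estimated score need not be assumed either.

\begin{assumption}[Convexity]\label{ass:convex}
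One of the following holds.

{\rm(a)} The model $\mc P$ is convex, $\theta$ is affine, and the segments with midpoint $P$ are among the submodels at $P$.

{\rm(b)} $\mc P=\{P_{\theta,\eta}\colon\theta\in\Theta,\eta\in\mc H\}$, where $\Theta$ is open, $\mc H$ is convex, and $\eta\mapsto p_{\theta,\eta}$ is affine. The nuisance tangent space at $(\theta,\eta)$ is the closed span of the functions $(p_{\theta,\eta_+}-p_{\theta,\eta_-})/p_{\theta,\eta}$ with $\eta=\half(\eta_++\eta_-)$. Uniformly for $\eta\in\mc H$ and $\theta$ in compact sets,
\begin{equation}\label{eq:udqm}
\|\sqrt{p_{\theta+u,\eta}}-\sqrt{p_{\theta,\eta}}-\half u^\tr\dot\ell_{\theta,\eta}\sqrt{p_{\theta,\eta}}\|=o(|u|),
\end{equation}
and the $|\dot\ell_{\theta,\eta}|^2$ are uniformly $P_{\theta,\eta}$-integrable. It is enough that these last two conditions hold for the law of a larger vector of which $X$ is a component.
\end{assumption}

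Case (a) covers linear functionals in deconvolution, and in censoring or missing data models with a known mechanism. Case (b) covers mixtures, and does not require $\eta$ to be identified. In case (b), Assumption~\ref{ass:dqm} holds automatically. This and the next lemma are proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:mid}
Under Assumption~\ref{ass:convex}(b), as $u\to0$,
\[
H(P_{\theta+u,\eta_+},P_{\theta-u,\eta_-})\ge(u^\tr J_{\theta,\eta}u)^{1/2}-o(|u|),\qquad\eta=\half(\eta_++\eta_-),
\]
uniformly for $\eta_\pm\in\mc H$ and $\theta$ in compact sets.
\end{lemma}

We say that the information is \emph{lower semicontinuous} at $P$ if, for each $\eps>0$, the matrix $J_Q-(1-\eps)J_P$ is positive semidefinite for all $Q$ in some neighbourhood of $P$.

\begin{theorem}\label{thm:convex}
Under Assumptions~\ref{ass:dqm}--\ref{ass:convex}, $P$ is stable if and only if the information is lower semicontinuous at $P$. If it is, then $\widehat\theta_n$ is best regular at $P$. If it is not, then no estimator is locally uniformly efficient at $P$.
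\end{theorem}

\begin{proof}
Suppose that the information is lower semicontinuous. Take $A_n,B_n$ as in \eqref{eq:rho} and put $h_n=\rn(t_n'-t_n)$. Since $P$ has a base of neighbourhoods defined by linear inequalities, we may replace $A_n$ and $B_n$ by their convex hulls. Let $Q_-\in A_n$ and $Q_+\in B_n$. We claim that there is a point $\bar Q\in\mc P$, converging to $P$ uniformly in this choice, with
\begin{equation}\label{eq:two}
4nH^2(Q_+,Q_-)\ge h_n^\tr J_{\bar Q}h_n-o(1).
\end{equation}
In case (a), let $\bar Q=\half(Q_++Q_-)$. By \eqref{eq:stein}, $h_n^\tr J_{\bar Q}h_n/n\le\int(q_+-q_-)^2/\bar q\,\dd\mu\le4H^2(Q_+,Q_-)$. In case (b), let $\bar Q$ correspond to the midpoint of the two parameter values, and apply Lemma~\ref{lem:mid}. This $\bar Q$ is within $O(n^{-1/2})$ of $\half(Q_++Q_-)$ in total variation, so it converges to $P$.

By \eqref{eq:two} and lower semicontinuity, $\alpha_1(A_n,B_n)\le1-h^\tr Jh/(8n)+o(1/n)$. Apply Lemma~\ref{lem:test} to a single observation, with $\eps=n^{-2}$, to get a function $\phi$. Then \eqref{eq:cs}, with $T=\sum_i\phi(X_i)$, gives
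\[
\alpha_n(A_n,B_n)\le\{\alpha_1(A_n,B_n)+n^{-2}\}^n\le\exp(-h^\tr Jh/8)+o(1).
\]

Suppose next that lower semicontinuity fails. Then there are $\eps>0$, laws $R_j\to P$ and unit vectors $h_j\to h$ with $h_j^\tr J_{R_j}h_j\le(1-\eps)h_j^\tr Jh_j$. Compare $R_j$ with the point $u=h_j/\rn$ on the least favourable path through $R_j$, and let $j$ increase slowly with $n$. By \eqref{eq:aff}, $\rho_P(h)\ge\exp\{-(1-\eps)h^\tr Jh/8\}$, so $P$ is not stable. The remaining assertions follow from Theorems~\ref{thm:main} and~\ref{thm:converse}.
\end{proof}

The same argument shows that $\alpha_n(U(t),U(t'))=\alpha_1(U(t),U(t'))^n$. In convex models each $T_{t,t'}$ may thus be taken to be a sum $\sum_i\phi(X_i)$, where $\phi$ solves a convex problem for one observation.

\section{Applications}\label{sec:appl}
Let $p_\theta(x\mid z)$ be a family of densities, with $\theta$ in an open set $\Theta\subset\R^d$ and $z$ in a compact metric space $\mc Z$. In the \emph{mixture model} the observations are i.i.d.\ with density $p_{\theta,G}=\int p_\theta(\cdot\mid z)\,\dd G(z)$. Here $G$ ranges over the set $\mc G$ of all laws on $\mc Z$, which carries the weak topology \citep{kiefer56}. In the \emph{incidental parameter model} they are independent, and $X_i$ has density $p_\theta(\cdot\mid z_i)$ for unknown constants $z_i$ \citep{neyman48}. Frailty, random effects and measurement error models are of these forms.

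Efficient estimators have been constructed when there is a sufficient statistic for $z$ \citep{bickel86,vdv88,pfanzagl90}, for particular kernels \citep{vdv96}, and under smoothness hypotheses on the efficient score \citep{bhanja92}. For general kernels, projections yield unbiased estimating equations \citep{bonhomme12,bonhomme26}, and estimators that are efficient when a working model for $G$ is correct \citep{tsiatis04}. We make only the smoothness assumption that one would make if the $z_i$ were observed.

\begin{assumption}[Kernel]\label{ass:kernel}
The map $(\theta,z)\mapsto p_\theta(\cdot\mid z)^{1/2}$ into $L_2(\mu)$ is continuous, and is differentiable in $\theta$ with a derivative that is continuous in $(\theta,z)$.
\end{assumption}

We call $(\theta_0,G_0)$ \emph{identified} if $P_{\theta,G}\to P_{\theta_0,G_0}$ implies $(\theta,G)\to(\theta_0,G_0)$. When $\Theta$ is bounded and Assumption~\ref{ass:kernel} extends to its closure, this follows from ordinary identifiability there. The information in a mixture model can vanish \citep{ishwaran99}, so nonsingularity remains a hypothesis.

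\subsection{The mixture model}

\begin{corollary}\label{cor:mix}
Under Assumption~\ref{ass:kernel}, the efficient information $J_{\theta,G}$ is continuous at every point of a dense $G_\delta$ subset of $\Theta\times\mc G$. The estimator $\widehat\theta_n$ is best regular at every identified point where the information is continuous and nonsingular.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:smooth}, Assumption~\ref{ass:convex}(b) holds, and each $h^\tr J_{\theta,G}h$ is an infimum of continuous functions. It is therefore upper semicontinuous, and so is continuous on a dense $G_\delta$ set. Finitely many $h$ determine the matrix. The second statement follows from Theorem~\ref{thm:convex}.
\end{proof}

\subsection{Incidental parameters and the exact minimax risk}
Corollary~\ref{cor:mix} leaves open what happens at discontinuities of the information, and what happens when the $z_i$ are not random. One theorem answers both questions. Fix $c\in\R^d$, and let
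\[
V(\theta,G)=c^\tr J_{\theta,G}^{-1}c,\qquad V^*(\theta_0,G_0)=\inf_{\mc O}\ \sup_{(\theta,G)\in\mc O}V(\theta,G),
\]
where the infimum is over the neighbourhoods of $(\theta_0,G_0)$. Consider independent observations with densities $p_{\theta_n}(\cdot\mid z_{n,i})$, $i\le n$, and write $G_n$ for the empirical distribution of the $z_{n,i}$.

\begin{theorem}\label{thm:ns}
Let Assumption~\ref{ass:kernel} hold. There is an estimator $\widehat\psi_n$, which uses a random ordering of the observations, with the following properties. Let $(\theta_0,G_0)$ be any identified point near which the smallest eigenvalue of the information is bounded away from zero, and write $V^*=V^*(\theta_0,G_0)$.
\begin{enumerate}
\item[\rm(i)] If $(\theta_n,G_n)\to(\theta_0,G_0)$, then for every $b<\infty$,
\[
\limsup_{n\to\infty}\E\min\{n(\widehat\psi_n-c^\tr\theta_n)^2,\,b\}\le V^*.
\]
\item[\rm(ii)] If in addition $V^*=V(\theta_0,G_0)$, then $\rn(\widehat\psi_n-c^\tr\theta_n)\weakconv\normal(0,V^*)$.
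\item[\rm(iii)] For every estimator $S_n$ and every $v<V^*$, there are $b<\infty$ and parameters with $(\theta_n,G_n)\to(\theta_0,G_0)$ such that $\liminf_n\E\min\{n(S_n-c^\tr\theta_n)^2,b\}\ge v$.
\end{enumerate}
The same statements hold in the mixture model, with $G_n$ denoting the mixing distribution.
\end{theorem}

The proof is in Appendix~\ref{app:appl}. The theorem says that Stein's principle is exact in these models, provided the worst submodel is sought through all nearby points and not only through the true one. It also says that, in the local minimax sense, fixed nuisance parameters are neither harder nor easier than random ones. See \citet{pfanzagl93} for why the two settings cannot be identified without proof.

\section{Conclusion}\label{sec:concl}
Whether the information bound can be attained is decided by the affinity $\rho_P$. Where it has the parametric value, one estimator is efficient, whatever the structure of the model. Where it does not, no estimator is locally uniformly efficient. For pointwise efficiency our converse holds only outside a meagre set. The estimators are meant as proofs of existence. They involve infinite dimensional optimisation, and we make no claim about their cost or their behaviour in moderate samples. At unstable points we have found the exact risk only for mixtures, and its form in general nonconvex models remains open.

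\appendix
\section{Technical results}\label{app:tech}
We use the minimax theorem of \citet{fan53} in the following form. Suppose that $F(u,y)$ is convex and lower semicontinuous in $u$ on a compact convex subset of a Hausdorff topological vector space, and affine in $y$ on a convex set. Then $\min_u\sup_yF=\sup_y\min_uF$.

We apply it to sets $\{u\in L_\infty(\mu)\colon a\le u\le b\}$ with the weak$^*$ topology. If $\varphi$ is convex and Lipschitz on $[a,b]$ and $Q\ll\mu$, then $u\mapsto Q\varphi(u)$ is lower semicontinuous on such a set. Indeed, it is convex and continuous in $L_2(Q)$, and weak$^*$ convergence implies weak convergence in $L_2(Q)$.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Take $\eps<1$, and consider $Mu+M'(1/u)$ for $\eps\le u\le1/\eps$. Given $M$ and $M'$, let $u$ be $\sqrt{m'/m}$ truncated to this interval. Then $mu+m'/u\le2\sqrt{mm'}+\eps(m+m')$. By the minimax theorem, a single $u$ satisfies $\sup_{\mc A}Mu+\sup_{\mc B}M'(1/u)\le2\rho+2\eps$. Multiply $u$ by the constant that makes the two suprema equal. Each becomes their geometric mean, which is at most $\rho+\eps$. Put $T=\log u$.
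\end{proof}

For the rest of this appendix, Assumption~\ref{ass:convex}(b) is in force. If its smoothness conditions hold for a larger vector, $\dot\ell$ denotes the conditional expectation, given $X$, of the score of that vector. Its squares are again uniformly integrable, and the model for $X$ is DQM in $\theta$ at each point \citep{lecam88}. The function $\dot p_{\theta,\eta}=\dot\ell_{\theta,\eta}p_{\theta,\eta}$ is the $L_1$-derivative of $p_{\theta,\eta}$ in $\theta$, so it is affine in $\eta$.

To verify Assumption~\ref{ass:dqm}, let $b_1,\ldots,b_d$ be multiples of directions of segments with midpoint $\eta$. Such multiples form a linear space. By affinity,
\[
p_{\theta+u,\,\eta+\sum_iu_ib_i}=p_{\theta+u,\eta}\,(1+u^\tr a_{\theta+u}),
\]
where the vector $a_\theta$ of segment scores is bounded uniformly in $\theta$. By $L_1$-continuity of the densities in $\theta$, $a_{\theta+u}\sqrt{p_{\theta+u,\eta}}\to a_\theta\sqrt{p_{\theta,\eta}}$ in $L_2(\mu)$. This submodel is therefore DQM with score $\dot\ell+a_\theta$. Such scores approximate $\tilde\ell$, which suffices by the comment after Assumption~\ref{ass:dqm}.

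\begin{lemma}\label{lem:lin}
Fix $C<\infty$. As $\delta\to0$,
\[
P_{\theta+u,\eta}g=P_{\theta,\eta}g+u^\tr P_{\theta,\eta}(g\dot\ell_{\theta,\eta})+o(\delta),\qquad P_{\theta+u,\eta}g^2=P_{\theta,\eta}g^2+o(1),
\]
uniformly over $\eta\in\mc H$, $\theta$ in compact sets, $|u|\le C\delta$, and functions $g$ with $|g|\le C/\delta$ and $P_{\theta,\eta}g^2\le C$.
\end{lemma}

\begin{proof}
The claims concern expectations of functions of $X$, so we may work with the vector for which \eqref{eq:udqm} holds. Put $p=p_{\theta,\eta}$ and $r=\sqrt{p_{\theta+u,\eta}}-\sqrt p$. For every $B$,
\[
\delta^2P(g^2|\dot\ell|^2)\le\delta^2B^2C+C^2P(|\dot\ell|^2;\,|\dot\ell|>B).
\]
Hence \eqref{eq:udqm} and uniform integrability give $\|gr\|=o(1)$, which proves the second claim. For the first, $P_{\theta+u,\eta}g-Pg=2\int g\sqrt p\,r\,\dd\mu+\int gr^2\,\dd\mu$. The first term is $u^\tr P(g\dot\ell)+o(\delta)$ by \eqref{eq:udqm}. The second is bounded by $\|gr\|\|r\|=o(\delta)$.
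\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
Write $\delta=|u|$, $P=P_{\theta,\eta}$, $P_\pm=P_{\theta,\eta_\pm}$ and $Q_\pm=P_{\theta\pm u,\eta_\pm}$. The numbers $j=u^\tr J_{\theta,\eta}u/\delta^2$ are bounded, and we may assume $j>0$. Let
\[
f=\frac{u^\tr\dot\ell_{\theta,\eta}}{\delta}+\frac{p_+-p_-}{2\delta p}.
\]
The second term is a nuisance score, so $Pf^2\ge j$. Define $f^\circ$ in the same way, with $\dot\ell$ set to zero where $|\dot\ell|>1/\delta$. Then $|f^\circ|\le2/\delta$ and $P(f-f^\circ)^2=o(1)$. The function $g=jf^\circ/Pf^2$ satisfies
\[
|g|\le2/\delta,\qquad Pg^2\le j+o(1),\qquad P(gf)=j+o(1).
\]
Since $P_\pm g^2\le2Pg^2$, Lemma~\ref{lem:lin} applies at $\eta_+$ and at $\eta_-$. Using $\dot p_++\dot p_-=2\dot\ell_{\theta,\eta}p$, we find
\[
Q_+g-Q_-g=2\delta P(gf)+o(\delta)=2\delta j+o(\delta),\qquad Q_+g^2+Q_-g^2\le2j+o(1).
\]
By the Cauchy--Schwarz inequality, $Q_+g-Q_-g\le H(Q_+,Q_-)\{2(Q_+g^2+Q_-g^2)\}^{1/2}$. Thus $H(Q_+,Q_-)\ge\delta(\sqrt j-o(1))$.
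\end{proof}

\section{The applications}\label{app:appl}
\subsection{Smoothness of the mixture model}
Let $(Z,X)$ have the joint law $\dd G(z)\,p_\theta(x\mid z)\,\dd\mu(x)$. For $h\in\R^d$ and continuous $a\colon\mc Z\to\R$, put
\[
s^{h,a}_{\theta,G}=h^\tr\dot\ell_{\theta,G}+\E_{\theta,G}\{a(Z)\mid X\}-Ga .
\]
This is the score of the submodel $u\mapsto(\theta+uh,\,\{1+u(a-Ga)\}G)$.

\begin{lemma}\label{lem:smooth}
Under Assumption~\ref{ass:kernel}, the mixture model satisfies Assumption~\ref{ass:convex}(b), and $p_{\theta,G}$ and $\dot p_{\theta,G}$ are $L_1$-continuous in $(\theta,G)$. For fixed $h$ and $a$, the squares of $s^{h,a}_{\theta,G}$ are uniformly $P_{\theta,G}$-integrable for $\theta$ in compact sets, and $P_{\theta,G}(s^{h,a}_{\theta,G})^2$ is continuous in $(\theta,G)$. Its infimum over $a$ is $h^\tr J_{\theta,G}h$.
\end{lemma}

\begin{proof}
Restrict $\theta$ to a compact set. The derivative in Assumption~\ref{ass:kernel} is then uniformly continuous, so \eqref{eq:udqm} holds for the kernel, uniformly in $z$. The derivatives form a compact subset of $L_2(\mu)$. If $(\theta_k,z_k)\to(\theta,z)$, sets whose probability under $p_{\theta_k}(\cdot\mid z_k)$ tends to zero also have vanishing probability under the limit. By $L_2$-convergence of the derivatives, they carry a vanishing part of the information. Hence the squared scores of the kernel are uniformly integrable. Both properties pass to $(Z,X)$ on integrating over $z$, and uniform integrability is preserved by conditioning on $X$.

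The segment scores at $G$ are the functions $\E\{a(Z)\mid X\}$ with $a$ bounded and $Ga=0$. Continuous functions are dense in $L_2(G)$, which gives the formula for $h^\tr Jh$.

The kernel and its derivative are continuous maps of $(\theta,z)$ into $L_1(\mu)$. On a compact set they are uniform limits of finite sums of continuous real functions times fixed elements of $L_1(\mu)$. Their integrals against $a\,\dd G$ are therefore $L_1$-continuous in $(\theta,G)$. In particular, $p$ and $r=s^{h,a}p$ are $L_1$-continuous. For each $B$, the function $(r,p)\mapsto\min(r^2/p,Bp)$ is Lipschitz, so $P\min\{(s^{h,a})^2,B\}$ is continuous. Uniform integrability lets us send $B$ to infinity.
\end{proof}

We record one consequence. Let $(\theta,G)$ and $(\theta',G')$ converge to the same point, and let the functions $g$ have bounded second moments under both laws. Then
\begin{equation}\label{eq:slope}
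P_{\theta,G}(g\dot\ell_{\theta,G})-P_{\theta',G'}(g\dot\ell_{\theta',G'})\to0 .
\end{equation}
On $\{|g|\le B\}$ this follows from the $L_1$-continuity of $\dot p$. On the complement it follows from the Cauchy--Schwarz inequality and the uniform integrability of $|\dot\ell|^2$.

\subsection{The estimator for incidental parameters}
Put the $n$ observations in uniformly random order. Compute the averages $\bar f_j$ of Section~\ref{sec:est} from a first block of $\lceil\rn\rceil$ observations. For $s=1,2,3$, let
\[
W_s=\{(\theta,G)\colon|P_{\theta,G}f_j-\bar f_j|\le sn^{-1/8}\text{ for all }j\le\log n\},\qquad V_W=\sup_{W_3}V,
\]
with $V=\infty$ where the information is singular.

Call an integer $k\in[2,n^{1/4}]$ \emph{admissible} if $V_W<\infty$ and there are a number $M\le n^{1/4}$, a finitely valued statistic $\tilde\theta$ of $m=\lceil n/k\rceil$ observations, and a bounded function $g_t$ for each value $t$ of $\tilde\theta$, with the following two properties.
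\begin{enumerate}
\item[(A1)] If the $m$ observations have parameters $\theta,z_1,\ldots,z_m$ and $(\theta,m^{-1}\sum_i\delta_{z_i})\in W_2$, then $|\tilde\theta-\theta|\le M/\rn$ with probability at least $1-1/k$.
\item[(A2)] If $(\theta,G)\in W_2$ and $|\theta-t|\le M/\rn$, then
\[
|P_{\theta,G}g_t-c^\tr(\theta-t)|\le\frac1{k\rn},\qquad P_{\theta,G}g_t^2\le V_W+\frac1k,\qquad|P_{\theta,G}(g_t\dot\ell_{\theta,G})-c|\le\frac1k .
\]
\end{enumerate}
Take the largest admissible $k$. Compute $\tilde\theta$ from a second block of $m$ observations. Let $\widehat\psi_n$ be $c^\tr\tilde\theta$ plus the average of $g_{\tilde\theta}$ over the third block, which consists of the remaining observations. If no $k$ is admissible, put $\widehat\psi_n=0$.

\begin{lemma}\label{lem:adm}
Let $(\theta_0,G_0)$ be as in Theorem~\ref{thm:ns}. Along any sequence of values $(\bar f_j)$ for which $W_2$ is nonempty and $W_3$ shrinks to $(\theta_0,G_0)$, each fixed $k\ge2$ is admissible for all large $n$.
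\end{lemma}

\begin{proof}
We have $\limsup V_W\le V^*<\infty$. The sections $K_t=\{G\colon(t,G)\in W_3\}$ are convex. If $(\theta,G)\in W_2$ and $|t-\theta|=O(n^{-1/2})$, then $G\in K_t$ for large $n$.

\emph{Property (A1).} Consider the points $t$ of a grid of mesh $\gamma/\rn$ with $K_t\ne\emptyset$. Lemma~\ref{lem:mid} and the bound on the eigenvalues give a $\kappa>0$ such that, for large $n$,
\[
\alpha(P_{t,G},P_{t',G'})\le1-2\kappa|t-t'|^2\qquad\text{for all }G\in K_t,\ G'\in K_{t'}.
\]
By Lemma~\ref{lem:test} there are functions $\phi_{t,t'}=-\phi_{t',t}$ with $P_{t,G}\exp(\phi_{t,t'})\le1-\kappa|t-t'|^2$ for $G\in K_t$. Let $T_{t,t'}=\sum_{i\le m}\phi_{t,t'}(X_i)$, and let $\tilde\theta$ minimise \eqref{eq:R} on this grid.

Let $t_0$ be a grid point nearest to $\theta$, and put $\bar G=m^{-1}\sum_i\delta_{z_i}$, so that $\bar G\in K_{t_0}$. Replacing $\theta$ by $t_0$ changes the joint law of the observations by $O(\gamma)$ in total variation. Fix $\gamma$ so that this change is at most $1/(2k)$. Under $t_0,z_1,\ldots,z_m$, the inequality of arithmetic and geometric means gives
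\[
\E\exp(T_{t_0,t})\le\{P_{t_0,\bar G}\exp(\phi_{t_0,t})\}^m\le\exp(-\kappa n|t-t_0|^2/k).
\]
The union bound in Step~2 of the proof of Theorem~\ref{thm:main} now yields (A1), with an $M$ that does not depend on $n$.

\emph{Property (A2).} Fix $\eps\in(0,\half)$ and $A>0$. All $o(1)$ terms below are uniform in $t$ and in the mixing distributions. Choose $G_1\in K_t$, and abbreviate $P_{t,G}$ to $P_G$. For $G,G'\in K_t$, $|a|\le A$ and $|g|\le5A\rn$, put $G_*=(1-\eps)\half(G+G')+\eps G_1$ and
\[
F(g;G,G',a)=P_{G_*}g^2+2A\rn\,(P_{G'}g-P_Gg)+2a^\tr\{c-P_{G_1}(g\dot\ell_{G_1})\}.
\]
This is convex and weak$^*$ lower semicontinuous in $g$, and affine in $(G,G',a)$. Given $(G,G',a)$, define
\[
f=a^\tr\dot\ell_{G_*}-A\rn\,(p_{G'}-p_G)/p_{G_*}.
\]
The second term is a nuisance score at $G_*$ and is bounded by $4A\rn$. Hence $\sigma^2=P_{G_*}f^2$ is at least $a^\tr J_{t,G_*}a$. In terms of $f$,
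\[
F=P_{G_*}g^2-2P_{G_*}(gf)+2a^\tr c+2a^\tr\{P_{G_*}(g\dot\ell_{G_*})-P_{G_1}(g\dot\ell_{G_1})\}.
\]
Let $f^\circ$ be $f$ with $\dot\ell_{G_*}$ set to zero where its norm exceeds $\rn$. Take $g=\lambda f^\circ$, where $\lambda=\min(1,B/\sigma)$ and $B^2=2A|c|$, with $\lambda=1$ if $\sigma=0$. This $g$ has bounded second moment under $P_{G_*}$, and so also under $P_{G_1}\le P_{G_*}/\eps$. By \eqref{eq:slope} and $P_{G_*}(f-f^\circ)^2=o(1)$,
\[
F=(\lambda^2-2\lambda)\sigma^2+2a^\tr c+o(1).
\]
If $\lambda=1$, this is at most $2a^\tr c-a^\tr J_{t,G_*}a+o(1)\le V_W+o(1)$. If $\lambda<1$, it is at most $-B^2+2A|c|+o(1)=o(1)$.

By the minimax theorem, a single $g$ satisfies $F\le V_W+o(1)$ for all $(G,G',a)$. Setting $G'=G$, or $a=0$, or both, we find that for all $G,G'\in K_t$ each of
\[
(1-\eps)P_Gg^2,\qquad2A\rn\,|P_{G'}g-P_Gg|,\qquad2A\,|P_{G_1}(g\dot\ell_{G_1})-c|
\]
is at most $V_W+o(1)$. Put $g_t=g-P_{G_1}g$. Apply Lemma~\ref{lem:lin} with $\delta=n^{-1/2}$, together with \eqref{eq:slope}. For $(\theta,G)$ as in (A2), we obtain
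\begin{gather*}
\rn\,|P_{\theta,G}g_t-c^\tr(\theta-t)|\le\frac{(1+M)V_W}{2A}+o(1),\qquad P_{\theta,G}g_t^2\le\frac{V_W}{1-\eps}+o(1),\\
|P_{\theta,G}(g_t\dot\ell_{\theta,G})-c|\le\frac{V_W}{2A}+o(1).
\end{gather*}
It remains to take $\eps$ small and $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
Let $G^{(2)}$ and $G^{(3)}$ be the empirical distributions of the $z_{n,i}$ in the second and third blocks. Given the first block, each of these blocks is a simple random sample of size at least $n^{3/4}$ from the remaining indices. Chebyshev's inequality and a union bound over $j\le\log n$ show that, with probability tending to one, $(\theta_n,G_n)$, $(\theta_n,G^{(2)})$ and $(\theta_n,G^{(3)})$ all lie in $W_1$. On this event $W_3$ shrinks to $(\theta_0,G_0)$, because that point is identified, and $k\to\infty$ by Lemma~\ref{lem:adm}. By (A1), we also have $|\tilde\theta-\theta_n|\le M/\rn$ with probability tending to one.

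Condition on the ordering and on the first two blocks, along any sequence of outcomes with these properties. Write $g_n=g_{\tilde\theta}$, $G=G^{(3)}$ and $P_n=P_{\theta_n,G}$. The third block has size $n(1-o(1))$, and $P_n$ is the average of the laws of its observations.

(i) By (A2), $\widehat\psi_n$ has conditional bias $o(n^{-1/2})$ and conditional variance at most $(V_W+o(1))/n$. Since $\limsup V_W\le V^*$ and the loss is bounded, (i) follows.

(ii) Let $m_n(z)=\int g_n(x)p_{\theta_n}(x\mid z)\,\dd\mu(x)$, and let $a_n$ be the sign of $m_n-Gm_n$. The pair $(\theta_n,\{1+(a_n-Ga_n)/\rn\}G)$ lies in $W_2$. Applying the first bound in (A2) to this pair and to $(\theta_n,G)$ gives $G|m_n-Gm_n|\le2/k$. Also $Gm_n=P_ng_n\to0$, because $M\le n^{1/4}$. Hence $G|m_n|\to0$.

Fix $\eps>0$ and put $h=J_{\theta_0,G_0}^{-1}c$, so that $h^\tr c=h^\tr J_{\theta_0,G_0}h=V^*$. By Lemma~\ref{lem:smooth}, there is a continuous $a$ such that $s_n=s^{h,a}_{\theta_n,G}$ satisfies $V^*\le\lim P_ns_n^2\le V^*+\eps^2$. By (A2),
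\[
P_n(g_ns_n)=h^\tr P_n(g_n\dot\ell_{\theta_n,G})+G\{(a-Ga)m_n\}\to V^*,
\]
and $\limsup P_ng_n^2\le V^*$. Therefore $\limsup P_n(g_n-s_n)^2\le\eps^2$.

The $s_n^2$ are uniformly integrable and $\eps$ is arbitrary. It follows that $P_ng_n^2\to V^*$ and that $g_n^2$ is asymptotically uniformly $P_n$-integrable. By Jensen's inequality, $m_n^2$ is asymptotically uniformly $G$-integrable, and so $Gm_n^2\to0$. The independent centred variables $g_n(X_i)-m_n(z_{n,i})$ of the third block thus satisfy Lindeberg's condition, and their average variance tends to $V^*$. As the bias is $o(n^{-1/2})$, this proves (ii).

In the mixture model, (i) and (ii) follow by conditioning on the latent variables, whose empirical distribution converges to $G_0$ in probability.

(iii) Choose $v'>v$ and $b$ with $\E\min(V^*\xi^2,b)>v'$, where $\xi$ is standard normal. Take points $(\theta^j,G^j)\to(\theta_0,G_0)$ at which $V\to V^*$. By Lemma~\ref{lem:smooth}, through the $j$th point there is a one-dimensional DQM submodel whose information bound for $c^\tr\theta$ is within $1/j$ of $V(\theta^j,G^j)$. Apply the local asymptotic minimax theorem \citep[Theorem~8.11]{vdv98} to this submodel. For large $j$ and all $n\ge n_j$, it gives a parameter within distance $1/j$ of $(\theta^j,G^j)$ at which the truncated risk in the mixture model exceeds $v'$. Letting $j$ increase slowly with $n$ proves (iii) for that model.

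The risk in the mixture model is the average of the risks with fixed $z_{n,i}$, when these are drawn independently from the mixing distribution. Their empirical distribution is within $1/j$ of the mixing distribution with probability tending to one, uniformly in the latter. Since the loss is bounded by $b$, for large $n$ some such configuration has risk greater than $v$. This proves (iii) for incidental parameters.
\end{proof}

\end{document}
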